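\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,slashed}

\numberwithin{equation}{subsection}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Mcl}{\mathcal{M}_{\mathrm{cl}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DJ}{\overline{D}_J}
\newcommand{\dJ}{\overline{\partial}_J}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\nbar}{\overline{\nabla}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{The Moduli Space of Super $J$-holomorphic Curves:
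A Short Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keßler, Sheshmani and Yau showed that super $J$-holomorphic curves in an
almost Kähler manifold form a supermanifold wherever two elliptic operators
are surjective. We give a short proof of their theorem. At a classical curve
the linearized equation is triangular, with these two operators on the
diagonal. The ordinary inverse function theorem and a finite induction over
the odd parameters then show that evaluation at finitely many points gives
charts. The construction needs neither the component field equations nor
analysis on infinite-dimensional supermanifolds, and it applies to every
almost complex target.
\end{abstract}

\section{Introduction}

This article gives a new proof of the existence theorem for the moduli space
of super $J$-holomorphic curves. Classical $J$-holomorphic curves became a
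tool of symplectic geometry with Gromov's work~\cite{Gro}, and the
construction of their moduli spaces is now textbook material~\cite{MS}.
Keßler, Sheshmani and Yau~\cite{KSY19} extended the notion to domains which
are super Riemann surfaces. The resulting moduli spaces underlie their theory
of super stable maps~\cite{KSY20,KSY23}.

We begin with the statement. A super Riemann surface $M$ carries an odd
distribution $\cD$ with a complex structure $I$. A map $\Phi\colon M\to N$ to
an almost complex manifold $(N,J)$ of dimension $2n$ is a \emph{super
$J$-holomorphic curve} if
\[
  \DJ\Phi=\tfrac12\,(d\Phi+J\circ d\Phi\circ I)|_{\cD}=0 .
\]
Fix a closed connected Riemann surface $\Sigma$ of genus $p$, a spinor bundle
$S$, a class $A\in H_2(N)$ and a finite-dimensional space $\cX$ of
gravitinos, that is, of sections of $T^\vee\Sigma\otimes S$. Write
$\underline{\cX}=\R^{0|\dim\cX}$. For a superpoint $C=\R^{0|s}$, every
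$C$-point $\chi$ of $\underline{\cX}$ determines a super Riemann surface
$M_\chi$ over $C$, see~\cite{Kes}. The pairs $(\chi,\Phi\colon M_\chi\to N)$
are the $C$-points of a space of maps $\underline{\cH}_\cX$, on which $\DJ$
defines a section $\underline{\mathcal S}$ of a vector bundle. The moduli
space $\underline{\cM(\cX,A)}$ consists of the zeros of class $A$. Two
operators are attached to a $J$-holomorphic curve $\phi\colon\Sigma\to N$ in
an almost Kähler manifold: the linearization $D_\phi$ of $\dJ$, and a chiral
half $\Dirac^{1,0}_\phi$ of the Dirac operator twisted by $\phi^*TN$.

\begin{mainthm}[Keßler--Sheshmani--Yau]
Let $(N,\omega,J)$ be almost Kähler, and let $T$ be a set of $J$-holomorphic
curves $\phi\colon\Sigma\to N$ of class $A$ for which $D_\phi$ and
$\Dirac^{1,0}_\phi$ are surjective. Then $T$ has an open neighbourhood $U$ in
the classical moduli space over which $\underline{\mathcal S}$ is transversal
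to the zero section, and $\underline{\cM(\cX,A)}|_U$ is a smooth
supermanifold, fibered over $\underline{\cX}$ with relative dimension
\[
  2n(1-p)+2\langle c_1(TN),A\rangle\;\big|\;2\langle c_1(TN),A\rangle .
\]
Its reduced manifold is $U$. In particular, if both operators are surjective
for all $\phi$, these statements hold for the whole moduli space.
\end{mainthm}

The proof in~\cite{KSY19} converts $\DJ\Phi=0$ into a system for component
fields coupled to the gravitino, by means of Wess--Zumino frames and a series
of curvature identities. It solves this system with Molotkov's implicit
function theorem for Banach supermanifolds~\cite{Mol} and then proves that
the solutions are smooth.

These steps can be omitted because the gravitino, like every odd parameter,
is nilpotent. If the equation is solved one order at a time in the odd
parameters, they enter only through a right-hand side which we never need to
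compute. The operator to be inverted is always the linearization at a
classical curve, and in superconformal coordinates this is
\[
  L_\phi=\partial_{\bar\theta}+\bar\theta\,D_\phi .
\]
Expansion in $\theta$ and $\bar\theta$ makes $L_\phi$ triangular and exhibits
both operators of the theorem. All analysis then takes place on the ordinary
surface $\Sigma$. The argument also gives more than the Main Theorem: the
moduli functor is representable on all supermanifolds, and the symplectic
form serves only to identify the Dirac operator, see
Theorem~\ref{thm:general}.

The closest earlier work is~\cite{KSY19}, from which we take the definitions
but no lemmas. The triangular shape of the linearization is derived there
from the component equations, the Dirac operator is related to a
Cauchy--Riemann operator, and an induction on the Grassmann degree is used to
prove regularity. The sequel~\cite{KSY23} builds on the same charts. Solving
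Grassmann-valued field equations order by order is an old method, used for
supergravity by Choquet-Bruhat~\cite{CB}; it is also the method of small
extensions in deformation theory~\cite{Sch}. That smooth coordinate changes
come for free from representability, with linear projections as charts, is
the viewpoint of Pardon~\cite{Par} on classical and derived moduli spaces;
see also~\cite{Swa,Ste}. For algebraic targets, moduli stacks of stable
supermaps are studied by other methods in~\cite{BH,BHPR}.

The article is organized as follows. Section~\ref{sec:operator} introduces
the moduli functor and computes $L_\phi$. Section~\ref{sec:maps} describes
nilpotent variations of maps and the functions which will serve as
coordinates. Section~\ref{sec:moduli} proves transversality and constructs
the charts.

\section{The operator $\DJ$}\label{sec:operator}

\subsection{Super Riemann surfaces}\label{ssec:srs}

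Supermanifolds are smooth, real and finite-dimensional, in the sense of ringed
spaces~\cite{Lei,DM}. We use three elementary facts about them. They have
partitions of unity; a map to $\R^{a|r}$ is a tuple of $a$ even and $r$ odd
functions; and a smooth function of even arguments is given by its Taylor
expansion in their nilpotent parts.

Let $M\to B$ be any family of super Riemann surfaces over a superpoint $B$,
with reduced space $\Sigma$. It is covered by superconformal
charts~\cite{LR}. These are relative coordinates $z=x^1+ix^2$,
$\theta=\eta^3+i\eta^4$ in which $\cD$ is spanned by
\[
  D_3=\partial_3+\eta^3\partial_1+\eta^4\partial_2,\qquad
  D_4=ID_3=\partial_4+\eta^3\partial_2-\eta^4\partial_1 .
\]
Here $\partial_1,\partial_2$ differentiate with respect to $x^1,x^2$, and
$\partial_3,\partial_4$ with respect to $\eta^3,\eta^4$.

Let $M_0$ be the fiber over the reduced point of $B$. Its coordinate changes
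have the form $\tilde z=f(z)$, $\tilde\theta=\theta\sqrt{f'(z)}$. Hence $M_0$
projects to $\Sigma$, the coordinate $\theta$ is a holomorphic frame of a
square root $S^\vee$ of the canonical bundle $K$, and $\cD$ on $M_0$ is the
pullback of $S$, with $D_3$ the frame dual to $\theta$. We regard maps and
vector bundles on $\Sigma$ as living on $M_0$ by means of this projection.

For a supermanifold $C$ with a map $b\colon C\to B$, put $M_C=M\times_BC$.
In the situation of the Main Theorem we take $B=\underline{\cX}$, and let $M$
be the family belonging to the tautological gravitino
$\mathrm{id}\colon B\to\underline{\cX}$. The assignment $\chi\mapsto M_\chi$
commutes with base change, so $M_\chi=M_C$ for $b=\chi$. This is all we need
to know about gravitinos.

\subsection{Super $J$-holomorphic curves}

Let $(N,J)$ be almost complex. Embed $N$ in some $\R^m$, choose a smooth
retraction $\rho$ of a neighbourhood onto $N$, and extend $J$ to a
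matrix-valued function on this neighbourhood. A map $\Phi\colon M_C\to N$ is
then an even $\R^m$-valued function with $\rho(\Phi)=\Phi$. A section of
$\Phi^*TN$ is an $\R^m$-valued function $Y$ with $d\rho(\Phi)Y=Y$.

The form $\DJ\Phi$ belongs to $\Gamma(\cD^\vee\otimes\Phi^*TN)^{0,1}$, the
space of complex antilinear forms on $\cD$. In a chart such a form is
determined by its value on $D_3$, and
\begin{equation}\label{eq:local}
  \DJ\Phi(D_3)=\tfrac12\bigl(D_3\Phi+J(\Phi)D_4\Phi\bigr).
\end{equation}

\begin{lemma}\label{lem:even}
Let $W$ be an ordinary manifold. The super $J$-holomorphic curves
$M_0\times W\to N$ are exactly the smooth maps $\phi\colon\Sigma\times W\to N$
for which every $\phi_w=\phi(\cdot,w)$ is $J$-holomorphic.
\end{lemma}

\begin{proof}
In a chart, $\Phi=\phi+\eta^3\eta^4F$ with $F$ tangent to $N$. With
$u=\partial_1\phi+J\partial_2\phi$, Equation~\eqref{eq:local} becomes
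$2\DJ\Phi(D_3)=\eta^3(u-JF)+\eta^4(F-Ju)$. This vanishes if and only if
$u=F=0$.
\end{proof}

In particular, the underlying curves $\phi_w$, $w\in C_{red}$, of a super
$J$-holomorphic curve on $M_C$ are $J$-holomorphic. Let $\Mcl$ be the space
of $J$-holomorphic curves $\Sigma\to N$ of class $A$, with the $C^\infty$
topology.

\begin{defn}
For an open set $V\subset\Mcl$ and a supermanifold $C$, let $\cM_V(C)$ be the
set of pairs $(b\colon C\to B,\ \Phi\colon M_C\to N)$ such that $\DJ\Phi=0$
and all underlying curves of $\Phi$ lie in $V$.
\end{defn}

The functor $\cM_V$ is a sheaf. For $B=\underline{\cX}$, its restriction to
superpoints is $\underline{\cM(\cX,A)}|_V$.

\subsection{Linearization}

Suppose that $\DJ\Phi=0$, and let $Y$ be an even section of $\Phi^*TN$. Put
$L_\Phi Y=\frac{d}{dt}\big|_{t=0}\DJ\,\rho(\Phi+tY)$. Because we
differentiate at a zero, $L_\Phi Y$ is again an antilinear form with values
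in $\Phi^*TN$. By~\eqref{eq:local},
\begin{equation}\label{eq:L}
  L_\Phi Y(D_3)=\tfrac12\Bigl(D_3Y+J(\Phi)D_4Y
   +\sum_{j=1}^m\frac{\partial J}{\partial y^j}(\Phi)\,(D_4\Phi)\,Y^j\Bigr).
\end{equation}
We extend $L_\Phi$ to odd sections by multiplying them on the right with an
auxiliary odd parameter. Then~\eqref{eq:L} holds for all $Y$, and $L_\Phi$
preserves parity and is right $\cO_C$-linear.

Now let $\phi\colon\Sigma\to N$ be $J$-holomorphic, and let $E=\phi^*TN$,
with $i$ acting as $J$. The linearization of $\dJ$ at $\phi$ is
\begin{equation}\label{eq:D}
  D_\phi\xi=\tfrac12\bigl(d\xi+J\,d\xi\circ I+(d_\xi J)\,d\phi\circ I\bigr),
  \qquad \xi\in\Gamma(E).
\end{equation}
Write $D_\phi=D'+D''$, where $D'$ is complex linear and $D''$ is antilinear.
Then $D'$ is a Cauchy--Riemann operator and $D''$ is a bundle map. Since
$S^\vee$ is holomorphic, $D'$ induces a Cauchy--Riemann operator $D^S_\phi$ on
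$S^\vee\otimes_\C E$, given by $D_\phi^S(\theta\zeta)=\theta D'\zeta$.

\begin{defn}
The curve $\phi$ is \emph{regular} if $D_\phi$ and $D^S_\phi$ are surjective.
\end{defn}

A section of $E$ over $M_0$ has a unique expansion
\[
  Y=\xi+\theta\zeta+\bar\theta\mu+\bar\theta\theta\sigma .
\]
Its coefficients define global sections of $E$, $S^\vee\otimes E$,
$\bar S^\vee\otimes E$ and $\bar S^\vee\otimes S^\vee\otimes E$, with tensor
products over $\C$. Expanding the value on $D_3$ in the same way identifies
an antilinear form on $\cD$ with a quadruple of sections of
$\bar S^\vee\otimes E$, $\bar S^\vee\otimes S^\vee\otimes E$,
$\bar K\otimes E$ and $\bar K\otimes S^\vee\otimes E$.

\begin{prop}\label{prop:triangular}
Under these identifications,
\[
  L_\phi(\xi,\zeta,\mu,\sigma)
  =\bigl(\mu,\ \sigma,\ D_\phi\xi,\ D^S_\phi\zeta+D''\mu\bigr).
\]
In particular $L_\phi$ is surjective if $\phi$ is regular.
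\end{prop}

\begin{proof}
Insert $D_3$, $D_4$ and $D_4\phi=\eta^3\partial_2\phi-\eta^4\partial_1\phi$
in~\eqref{eq:L}, and compare with~\eqref{eq:D}. The result is
\[
  L_\phi Y(D_3)=\tfrac12(\partial_3+J\partial_4)Y
   +\eta^3(D_\phi Y)(\partial_1)+\eta^4(D_\phi Y)(\partial_2),
\]
where $D_\phi$ acts on the coefficients of the monomials in $\eta^3,\eta^4$.
A $(0,1)$-form $\alpha$ satisfies
$\alpha(\partial_2)=-J\alpha(\partial_1)$. Identifying it with
$\alpha(\partial_1)$, we get
$L_\phi Y(D_3)=\partial_{\bar\theta}Y+\bar\theta D_\phi Y$.
The operator $D'$ commutes with $\theta$ and $\bar\theta$, while $D''$
interchanges them. As $\bar\theta^2=0$, it follows that
\[
  L_\phi Y(D_3)=\mu+\theta\sigma+\bar\theta D_\phi\xi
   +\bar\theta\theta\,(D'\zeta+D''\mu).\qedhere
\]
\end{proof}

\subsection{The Dirac operator and the index}

Only the following lemma requires $N$ to be almost Kähler. Let $\nabla$ be
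the Levi-Civita connection, and $\nbar=\nabla-\frac12J(\nabla J)$ its complex
linear part. We use the same symbols for their products with the spin
connection. The twisted Dirac operator on $S^\vee\otimes_\R E$ is
$\Dirac=\sum_k\gamma(f^k)\nabla_{f_k}$, where $f_1,f_2$ is an orthonormal
frame and $\gamma$ is Clifford multiplication. By definition,
$\Dirac_\phi^{1,0}$ is the block of $\Dirac$ which maps the $(-1)$-eigenbundle
$S^\vee\otimes_\C E$ of $I\otimes J$ to the $(+1)$-eigenbundle. It is denoted
$\Dirac^{1,0}_{red}$ in~\cite{KSY19}.

\begin{lemma}\label{lem:dirac}
If $N$ is almost Kähler, then $\Dirac^{1,0}_\phi$ is $D^S_\phi$ followed by
an isomorphism of real vector bundles.
\end{lemma}

\begin{proof}
Linearizing $\dJ$ with the torsion-free connection $\nabla$ gives
$D_\phi\xi=(\nabla\xi)^{0,1}+\frac12(\nabla_\xi J)\,d\phi\circ I$.
Almost Kähler manifolds satisfy $\nabla_{J\xi}J=-J\nabla_\xi J$,
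see~\cite[Lemma~C.7.1]{MS}, so the last term is antilinear in $\xi$. Hence
$D'=\nbar^{0,1}$. The spin connection induces the holomorphic structure of
$S^\vee$, and therefore $D_\phi^S=\nbar^{0,1}$ as well.

The involution $I\otimes J$ commutes with $\nbar$, and anticommutes with
$\nabla-\nbar$ and with $\gamma$. Thus
$\Dirac_\phi^{1,0}=\sum_k\gamma(f^k)\nbar_{f_k}$. Finally, Clifford
multiplication
\[
  T^\vee\Sigma\otimes_\R S^\vee
  =(K\otimes_\C S^\vee)\oplus(\bar K\otimes_\C S^\vee)\longrightarrow S^\vee
\]
is onto and equivariant for the spin group. The two summands have weights
$\frac32$ and $-\frac12$, and the target has weight $\frac12$. So the map
vanishes on the first summand and is an antilinear isomorphism on the second.
\end{proof}

We recall the Riemann--Roch theorem~\cite[Theorem~C.1.10]{MS}. A real linear
Cauchy--Riemann operator on a complex vector bundle of rank $n$ and degree
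$d$ over $\Sigma$ is Fredholm between the Sobolev spaces $H^k$ and $H^{k-1}$,
with real index $2n(1-p)+2d$. By elliptic regularity, its kernel and its
surjectivity are the same for all $k\geq1$ and for smooth sections. Since
$\deg S^\vee=p-1$, we obtain for curves of class $A$
\begin{equation}\label{eq:index}
  \begin{aligned}
  a&:=\ind D_\phi=2n(1-p)+2\langle c_1(TN),A\rangle,\\
  r&:=\ind D_\phi^S=2\langle c_1(TN),A\rangle .
  \end{aligned}
\end{equation}

\section{The space of maps}\label{sec:maps}

\subsection{Nilpotent variations}\label{ssec:nil}

Let $C=W\times\R^{0|s}$ with $W$ an ordinary manifold, and fix
$b\colon C\to B$. Let $\m$ be the ideal generated by the odd coordinates of
$C$, so that $\m^{s+1}=0$. The odd coordinates of $B$ pull back into $\m$.
Hence, on $M_C$,
\[
  \cO_{M_C}/\m=\cO_{M_0\times W},\qquad
  \m^k/\m^{k+1}=\cO_{M_0\times W}\otimes\Lambda^k,
\]
where $\Lambda^k$ is spanned by the monomials of degree $k$ in the odd
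coordinates of $C$. We write these monomials on the right, and denote the
class of $u\in\m^k$ by $[u]_k$. By a partition of unity, every global section
of $\m^k/\m^{k+1}$ is such a class. The vector fields in $\cD$ are
$\cO_C$-linear. They therefore preserve $\m^k$, and act on $\m^k/\m^{k+1}$
through their restrictions to $M_0\times W$.

Suppose that $\Phi\colon M_C\to N$ reduces modulo $\m$ to a family
$\phi\colon\Sigma\times W\to N$ of $J$-holomorphic curves. Put $E=\phi^*TN$,
and abbreviate
\[
  \mathcal Y_\phi=\Gamma(M_0\times W,E),\qquad
  \mathcal F_\phi=\Gamma(M_0\times W,\cD^\vee\otimes E)^{0,1}.
\]
Then $L_\phi$ maps $\mathcal Y_\phi$ to $\mathcal F_\phi$, with $w\in W$ as a
parameter. If $\Xi\in\Gamma(\cD^\vee\otimes\Phi^*TN)^{0,1}$ has values in
$\m^k$, then $[\Xi]_k\in\mathcal F_\phi\otimes\Lambda^k$. Indeed, the
relations $d\rho(\Phi)\Xi=\Xi$ and $\Xi\circ I=-J(\Phi)\Xi$ pass to the
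leading term.

\begin{lemma}\label{lem:taylor}
Let $k\geq1$. For a map $\Phi'\colon M_C\to N$ with $\Phi'\equiv\Phi$ modulo
$\m^k$, the class $Y=[\Phi'-\Phi]_k$ is an even element of
$\mathcal Y_\phi\otimes\Lambda^k$, and
\[
  [\DJ\Phi'-\DJ\Phi]_k=L_\phi Y .
\]
Every even element of $\mathcal Y_\phi\otimes\Lambda^k$ arises in this way.
\end{lemma}

\begin{proof}
Since $2k\geq k+1$, Taylor expansions in $\Phi'-\Phi$ stop at the linear term
modulo $\m^{k+1}$. Expanding $\rho(\Phi')=\Phi'$ gives $d\rho(\phi)Y=Y$, and
expanding~\eqref{eq:local} gives~\eqref{eq:L}. Conversely, given $Y$, choose
an even $\R^m$-valued function $u$ with entries in $\m^k$ and $[u]_k=Y$, and
put $\Phi'=\rho(\Phi+u)$.
\end{proof}

\subsection{Evaluation at points}\label{ssec:ev}

Choose a superconformal chart of $M$, a point $x\in\Sigma$ in this chart and
an index $j\leq m$. To an $\R^m$-valued function $u$ on $M_C$ we can then
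assign the two functions
\[
  u^j\big|_{x,\,\eta=0}\qquad\text{and}\qquad
  \partial_3u^j\big|_{x,\,\eta=0}
\]
on $C$. Both assignments are right $\cO_C$-linear and commute with base
change. On a section $\xi+\theta\zeta$ over $M_0$ they give $\xi^j(x)$ and
$\zeta^j(x)$.

Let $\phi_0\in\Mcl$ be regular, so that $\ker D_{\phi_0}$ and
$\ker D^S_{\phi_0}$ have real dimensions $a$ and $r$. A nonzero section is
nonzero at some point, so the functionals above span the duals of these
kernels. We can therefore select $a$ functionals of the first kind, forming
a map $e_0$, and $r$ of the second kind, forming a map $e_1$, such that
\begin{equation}\label{eq:e}
  e_0\colon\ker D_{\phi_0}\to\R^a
  \quad\text{and}\quad
  e_1\colon\ker D^S_{\phi_0}\to\R^r
  \quad\text{are isomorphisms.}
\end{equation}
Put $e=(e_0,e_1)$. For every map $\Phi\colon M_C\to N$, the tuple $e(\Phi)$
is a map $C\to\R^{a|r}$.

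\section{The moduli space}\label{sec:moduli}

\subsection{Transversality}

Let $C$ be a superpoint. A section is transversal to the zero section at one
of its zeros if its vertical differential there is onto, and this
differential does not depend on a trivialization. The tangent vectors at
$(\chi,\Phi)$ to the fiber of $\underline{\cH}_\cX(C)\to\underline{\cX}(C)$
are the even sections of $\Phi^*TN$, and on them the vertical differential of
$\underline{\mathcal S}(C)$ is $L_\Phi$. The following proposition therefore
gives transversality at every zero above a regular curve.

\begin{prop}\label{prop:transversal}
Let $\Phi\colon M_C\to N$ be a super $J$-holomorphic curve over a superpoint,
with regular underlying curve $\phi$. Then every even
$\Xi\in\Gamma(\cD^\vee\otimes\Phi^*TN)^{0,1}$ is the image under $L_\Phi$ of
an even section of $\Phi^*TN$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:even}, $\Phi$ reduces to $\phi$ modulo $\m$. Suppose that
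$\Xi$ has values in $\m^k$, where $k\geq0$. By
Proposition~\ref{prop:triangular}, $[\Xi]_k=L_\phi Y$ for an even
$Y\in\mathcal Y_\phi\otimes\Lambda^k$. Choose an even $u$ with $[u]_k=Y$.
Then $\tilde Y=d\rho(\Phi)u$ is a section of $\Phi^*TN$, and
$\Xi-L_\Phi\tilde Y$ has values in $\m^{k+1}$. Repeat until $k=s+1$.
\end{proof}

\subsection{Families of classical curves}

Besides Riemann--Roch, we use the standard setting for classical
curves~\cite[Section~3.1 and Theorem~B.4.1]{MS}. For $k\geq3$, the operator
$\dJ$ is a smooth section of a Hilbert bundle over the manifold
$H^k(\Sigma,N)$. Its zeros are smooth maps, and its vertical differential at
a zero $\phi$ is $D_\phi\colon H^k\to H^{k-1}$.

\begin{prop}\label{prop:classical}
Let $\phi_0\in\Mcl$ be regular, and choose $e$ as in~\eqref{eq:e}. Then
$\phi_0$ has an open neighbourhood $V\subset\Mcl$ of regular curves with the
following properties.
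\begin{enumerate}
\item[(i)] The map $e_0$ is a homeomorphism from $V$ onto an open set
  $G\subset\R^a$, and its inverse $g\mapsto\phi^g$ defines a smooth map
  $\Sigma\times G\to N$.
\item[(ii)] For every smooth family $\phi\colon\Sigma\times W\to N$ of curves
  in $V$, the parity preserving map
  \[
    (L_\phi,e)\colon\mathcal Y_\phi\longrightarrow
    \mathcal F_\phi\oplus C^\infty(W,\R^a\oplus\R^r)
  \]
  is bijective. Here $\R^a$ is even and $\R^r$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
For $\phi\in\Mcl$ and $k\geq 3$, consider
\[
  (D_\phi,e_0)\colon H^k\to H^{k-1}\oplus\R^a,\qquad
  (D^S_\phi,e_1)\colon H^k\to H^{k-1}\oplus\R^r .
\]
Each is invertible exactly when its first component is onto and its second is
bijective on the kernel of the first. This condition does not depend on $k$,
and it holds at $\phi_0$.

(i) Apply the inverse function theorem to $(\dJ,e_0)$ at $\phi_0$, in a local
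trivialization and with $k=3$. It gives a neighbourhood $V\subset\Mcl$, open
in the $H^3$ topology, on which $(D_\phi,e_0)$ is invertible and which $e_0$
maps homeomorphically onto an open set $G$. At each point of $V$ the same
theorem applies for every $k$, and gives a smooth local inverse of $e_0$ with
values in $H^k(\Sigma,N)$. Near that point it takes values in $V$, and so
agrees with $g\mapsto\phi^g$. Thus $g\mapsto\phi^g$ is smooth into every
$H^k$, and Sobolev embedding gives~(i).

(ii) For a smooth family $\phi$, the complex vector bundle $E$ is locally in
$W$ a pullback from $\Sigma$. With this identification both operators depend
smoothly on $w$ in the operator norm. Applying this to the family $\phi^g$,
we shrink $V$ so that both are invertible on $V$. Inversion of bounded
operators is smooth. Hence, for any family in $V$ and any right-hand side
which is smooth on $\Sigma\times W$, the unique solution is a smooth map from
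$W$ to every $H^k$, and so is smooth on $\Sigma\times W$.

Now prescribe $(L_\phi Y,eY)$, where $Y=(\xi,\zeta,\mu,\sigma)$. By
Proposition~\ref{prop:triangular} this amounts to prescribing first $\mu$ and
$\sigma$, and then $(D_\phi,e_0)\xi$ and $(D_\phi^S,e_1)\zeta$. So there is
exactly one smooth solution.
\end{proof}

\subsection{Charts}

\begin{prop}\label{prop:chart}
Let $V$, $G$ and $e$ be as in Proposition~\ref{prop:classical}. For every
supermanifold $C$, the natural map
\[
  \cM_V(C)\longrightarrow\Hom(C,\,B\times G\times\R^{0|r}),\qquad
  (b,\Phi)\longmapsto(b,e(\Phi)),
\]
is bijective.
\end{prop}

\begin{proof}
Both sides are sheaves on $C$, so we may assume that $C=W\times\R^{0|s}$. Fix
$b\colon C\to B$ and $c\colon C\to G\times\R^{0|r}$. We claim that for every
$k\geq1$ there is a map $\Phi\colon M_C\to N$, with underlying curves in $V$,
such that
\begin{equation}\label{eq:order}
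  \DJ\Phi\equiv0\quad\text{and}\quad e(\Phi)\equiv c\pmod{\m^k},
\end{equation}
and that $\Phi$ is unique modulo $\m^k$. The case $k=s+1$ is the proposition.

Let $k=1$. By Lemma~\ref{lem:even} and Proposition~\ref{prop:classical}(i),
the reduction of $\Phi$ modulo $\m$ must be the smooth family
$\phi_w=\phi^{c_{red}(w)}$. This family does satisfy~\eqref{eq:order},
because $e_1(\phi)=0$ and the odd components of $c$ lie in $\m$. Lift it to
an even $\R^m$-valued function $u$ on $M_C$, and put $\Phi=\rho(u)$.

Now let $\Phi$ satisfy~\eqref{eq:order} for some $k\geq 1$. By uniqueness,
any solution $\Phi'$ for $k+1$ is congruent to $\Phi$ modulo $\m^k$. By
Lemma~\ref{lem:taylor}, the maps congruent to $\Phi$ modulo $\m^k$, taken
modulo $\m^{k+1}$, correspond bijectively to the even elements
$Y\in\mathcal Y_\phi\otimes\Lambda^k$. Such a map satisfies~\eqref{eq:order}
for $k+1$ if and only if
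\[
  L_\phi Y=-[\DJ\Phi]_k,\qquad eY=[c-e(\Phi)]_k .
\]
The right-hand sides are even, and the first lies in
$\mathcal F_\phi\otimes\Lambda^k$ by Section~\ref{ssec:nil}.
Proposition~\ref{prop:classical}(ii), applied to the coefficient of each
monomial in $\Lambda^k$, gives exactly one solution $Y$, and it is even.
\end{proof}

\begin{theorem}\label{thm:general}
Let $M\to B$ be a family of closed connected super Riemann surfaces over a
superpoint, and let $(N,J)$ be almost complex. The set $U\subset\Mcl$ of
regular curves is open. The functor $\cM_U$ is represented by a supermanifold
which is fibered over $B$ with relative dimension $a|r$, given
by~\eqref{eq:index}. Its reduced manifold is the classical moduli space $U$.
\end{theorem}

\begin{proof}
The open sets $V$ of Proposition~\ref{prop:classical} cover $U$, and by
Proposition~\ref{prop:chart} each $\cM_V$ is represented by a product
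$B\times G\times\R^{0|r}$. For two such sets, $\cM_{V\cap V'}$ is represented
by an open part of either product. By Yoneda's lemma these open parts are
canonically isomorphic over $B$, and the isomorphisms satisfy the cocycle
condition. The products therefore glue to a supermanifold over $B$, which
represents the sheaf $\cM_U$. Its topological space $U$ is Hausdorff and
second countable, being a subspace of $C^\infty(\Sigma,N)$. Its reduced
manifold represents the restriction of $\cM_U$ to ordinary manifolds. By
Lemma~\ref{lem:even}, this is the functor of smooth families of classical
curves in $U$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $B=\underline{\cX}$ and $M$ as in Section~\ref{ssec:srs}. By
Lemma~\ref{lem:dirac}, the set $T$ is contained in the open set $U$ of regular
curves. Proposition~\ref{prop:transversal} gives transversality over $U$. By
Theorem~\ref{thm:general}, $\underline{\cM(\cX,A)}|_U$ is the functor of
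points of a supermanifold with the stated fibration, dimension and reduction.
If both operators are surjective for all curves, then $U=\Mcl$.

Finally, we check that this is the smooth structure induced from the space of
maps. A chart of $\underline{\cH}_\cX$, as defined
in~\cite[Section~3.2]{KSY19}, records $\chi$ together with the component
fields of $\exp^{-1}\Phi$, where the exponential map is taken along an
extension of a fixed map $\Sigma\to N$. For the universal curve over a small
chart $P=B\times G\times\R^{0|r}$, these fields are smooth sections over
$\Sigma\times P$. So the inclusion of $P$ in $\underline{\cH}_\cX$ is smooth.
Conversely, $e(\Phi)$ is a smooth function of $\chi$ and of finitely many
values and derivatives of the component fields. Hence
$(\chi,\Phi)\mapsto(\chi,e(\Phi))$ is a smooth local left inverse of the
inclusion, which is therefore an embedding.
\end{proof}

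\end{document}
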